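# A one-swap proof of the Li–Ding finite population central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Li and Ding's central limit theorem for completely randomized experiments. We swap the treatments of two units, expand to first order, and sum over the pair. The resulting inequality gives the mean, the covariance and the normal limit when tested on $1$, $x$ and $e^{itx}$. The only limit theorem used is Lévy's continuity theorem.

## 1. The theorem

There are $N\ge2$ units and $Q$ treatments, with group sizes $n_q\ge1$ summing to $N$. The assignment $L=(L_1,\dots,L_N)$ is uniform among the sequences in which each label $q$ occurs $n_q$ times. Unit $j$ has fixed potential outcomes $Y_j(q)\in\mathbb R^p$, and $\bar Y(q)=N^{-1}\sum_jY_j(q)$. Given matrices $A_q\in\mathbb R^{K\times p}$, put

$$
\tau_j=\sum_qA_qY_j(q),\qquad \tau=\frac1N\sum_j\tau_j,\qquad
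\hat\tau=\sum_q\frac1{n_q}\sum_{j:L_j=q}A_qY_j(q).
$$

Define

$$
S_{qr}=\frac1{N-1}\sum_j\{Y_j(q)-\bar Y(q)\}\{Y_j(r)-\bar Y(r)\}^\top,\qquad
S_\tau=\frac1{N-1}\sum_j(\tau_j-\tau)(\tau_j-\tau)^\top,
$$

$$
\Sigma=\sum_q\frac1{n_q}A_qS_{qq}A_q^\top-\frac1NS_\tau,\qquad
m_q(k)=\max_j\big[A_q\{Y_j(q)-\bar Y(q)\}\big]_k^2 ,
$$

where $[\cdot]_k$ denotes the $k$th coordinate. Limits are taken along a sequence of experiments with $N\to\infty$ and $K$ fixed.

**Theorem** (Li and Ding [12, Theorems 3, 4 and 5]).

**(a)** $E\hat\tau=\tau$ and $\operatorname{Cov}(\hat\tau)=\Sigma$.

**(b)** Suppose that every $\Sigma_{kk}$ is positive, that the correlation matrix of $\hat\tau$ tends to $V$, and that

$$
\delta^2:=\max_{q,k}\frac{m_q(k)}{n_q^2\,\Sigma_{kk}}\longrightarrow0 .
$$

Then $\big([\hat\tau-\tau]_k/\sqrt{\Sigma_{kk}}\big)_{k\le K}$ converges in distribution to $\mathcal N(0,V)$.

**(c)** Let $Q$, $p$ and the $A_q$ be fixed. Suppose that every $S_{qr}$ has a limit, every $n_q/N$ has a positive limit, and $\max_{j,q}\|Y_j(q)-\bar Y(q)\|^2/N\to0$. Then $N\Sigma$ has a limit $V$, and $\sqrt N(\hat\tau-\tau)$ converges in distribution to $\mathcal N(0,V)$.

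Part (b) is the main theorem of [12], and (c) is the form most used in applications. We prove all three parts. The limit $V$ may be singular. In (b), the proof also allows $Q$, $p$ and the $A_q$ to vary with $N$.

## 2. Previous proofs and what is new

The routes to the theorem that I know are the following.

1. **Moments.** Li and Ding prove (a) by computing covariances of assignment indicators. They deduce (b) from Fraser's vector form [6] of Hoeffding's combinatorial central limit theorem [11], which Hoeffding proved by the method of moments. They deduce (c) from (b), treating degenerate coordinates separately.

2. **Comparison with independent assignments.** Hájek's method [8, 9] couples the statistic with a sum of independent variables, shows that the difference is negligible in $L^2$, and applies Lindeberg's theorem. See [16] for a recent use in experiments.

3. **Stein's method.** A transposition gives $E[Wf(W)]\approx E[Tf'(W)]$ for the centered statistic $W$ and a random coefficient $T$. A second argument then replaces $T$ by a constant. This is either a variance estimate, as in Chen and Fang [3], or a further coupling, as in Bolthausen [2], Goldstein [7] and Chen and Röllin [5]. The use of Stein's method for this problem goes back to Ho and Chen [10].

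4. **Characteristic functions.** Roos [14] integrates a differential identity for permanents. The second argument there consists of further transpositions, in sums over three and four distinct indices.

The papers in 3 and 4 also prove error bounds, so the fair comparison is with the part of each that is needed for the limit theorem. The shortest such argument that I know starts from the leave-two-out coupling of Chen and Röllin [5, §4.1], also used in [1]. In the notation of Section 3, its identity is

$$
E\big[(X_{jj}-X_{jl})\,f(W-X_{jj}-X_{ll})\big]=0 .
$$

It leads to $T=\sum_jX_{jj}^2+W^2/N$. One must still control $\sum_jX_{jj}^2$, which is a second permutation statistic.

**The new point is that the second argument can be removed.** We delete only one of the two swapped summands from the argument of $f$; this is identity (4) below. The expansion then produces the sum of squares of the whole matrix $(X_{jl})$ in place of that of its diagonal. That sum is the same for every assignment, and the coefficient is exactly

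$$
T=\sigma^2+\frac{W^2-\sigma^2}{N}.
$$

The proof therefore needs no variance estimate for a second statistic, no further coupling, and no central limit theorem for independent variables. It also needs no joint inclusion probabilities and no case analysis of coinciding indices or degenerate coordinates.

The other ingredients are classical. Double centering is from Hoeffding [11]. Comparing $E[Wf(W)]$ with $Ef'(W)$ is due to Stein [15], and doing so for $f(x)=e^{itx}$ is due to Tikhomirov [17].

## 3. The swap

**Lemma.** Let real numbers $a_j(q)$ satisfy

$$
\sum_ja_j(q)=0\ \text{ for every }q,\qquad \sum_qn_qa_j(q)=0\ \text{ for every }j. \tag{1}
$$

Put

$$
W=\sum_ja_j(L_j),\qquad \sigma^2=\frac1{N-1}\sum_{j,q}n_qa_j(q)^2,\qquad \varepsilon=\max_{j,q}|a_j(q)|.
$$

Then $EW=0$, $EW^2=\sigma^2$, and

$$
\big|Ee^{iW}-e^{-\sigma^2/2}\big|\le\sigma^2\Big(2\varepsilon+\frac1N\Big). \tag{2}
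$$

**Proof.** Let $X_{jl}=a_j(L_l)$, the score of unit $j$ under the treatment of unit $l$. Let $D_{jl}=X_{jl}-X_{jj}-X_{ll}$. The matrix $X$ has trace $W$, and by (1) its rows and columns sum to zero. Hence, for every assignment,

$$
\sum_{j,l}X_{jl}=0,\qquad \sum_{j,l}X_{jl}D_{jl}=\sum_{j,l}X_{jl}^2=(N-1)\sigma^2. \tag{3}
$$

*Swap.* Exchanging $L_j$ and $L_l$ preserves the law of $L$. For $j\ne l$, it turns $X_{jj}$ into $X_{jl}$ and changes no other term of $W-X_{ll}=\sum_{h\ne l}X_{hh}$. So, for any $f:\mathbb R\to\mathbb C$,

$$
\boxed{\,E\big[X_{jj}\,f(W-X_{ll})\big]=E\big[X_{jl}\,f(W+D_{jl})\big].\,} \tag{4}
$$

For $j=l$ the two sides are the same expression.

*Expand.* Suppose $f'$ is $M$-Lipschitz, so that $|f(W+x)-f(W)-xf'(W)|\le Mx^2/2$. Expand both sides of (4) about $W$ and sum over all $j,l$. By (3), the main terms on the left and on the right are, respectively,

$$
E\big[NWf(W)-W^2f'(W)\big]\qquad\text{and}\qquad (N-1)\sigma^2\,Ef'(W).
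$$

They differ by at most $\tfrac12M\varepsilon\sum_{j,l}E(X_{ll}^2+D_{jl}^2)$. All the $L_l$ have the same law, so

$$
\sum_{j,l}EX_{ll}^2=\sum_{j,l}EX_{jj}^2=\sum_{j,l}EX_{jl}^2\le N\sigma^2 .
$$

Since $D_{jl}^2\le3(X_{jl}^2+X_{jj}^2+X_{ll}^2)$, the difference is at most $5M\varepsilon N\sigma^2$. Dividing by $N$ gives

$$
\left|E\Big[Wf(W)-\Big(\sigma^2+\frac{W^2-\sigma^2}{N}\Big)f'(W)\Big]\right|\le5M\varepsilon\sigma^2. \tag{5}
$$

*Test on $1$, $x$ and $e^{itx}$.* For $f=1$ and $f(x)=x$ we have $M=0$. Thus (5) gives $EW=0$ and $(1-1/N)(EW^2-\sigma^2)=0$. In particular, $E|W^2-\sigma^2|\le2\sigma^2$.

Now let $\varphi(t)=Ee^{itW}$ for $0\le t\le1$. With $f(x)=e^{itx}$ and $M=t^2$, inequality (5) gives

$$
|\varphi'(t)+\sigma^2t\varphi(t)|\le\sigma^2\Big(5\varepsilon t^2+\frac{2t}N\Big).
$$

The left side bounds the modulus of the derivative of $e^{\sigma^2(t^2-1)/2}\varphi(t)$. Integrating over $[0,1]$ proves (2). ∎

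## 4. Proof of the theorem

For $\theta\in\mathbb R^K$, put

$$
u_j(q)=\frac{\theta^\top A_q\{Y_j(q)-\bar Y(q)\}}{n_q},\qquad
\bar u_j=\sum_q\frac{n_q}Nu_j(q)=\frac{\theta^\top(\tau_j-\tau)}N,
$$

and take $a_j(q)=u_j(q)-\bar u_j$. We have $\sum_ju_j(q)=\sum_j\bar u_j=0$. So (1) holds, and $W=\theta^\top(\hat\tau-\tau)$. Because $\bar u_j$ is a weighted average of the $u_j(q)$, we have $\varepsilon\le2\max_{j,q}|u_j(q)|$ and

$$
\sigma^2=\frac1{N-1}\Big(\sum_{j,q}n_qu_j(q)^2-N\sum_j\bar u_j^2\Big)=\theta^\top\Sigma\theta .
$$

As $\theta$ is arbitrary, the lemma proves **(a)**. It also gives

$$
\Big|Ee^{i\theta^\top(\hat\tau-\tau)}-e^{-\theta^\top\Sigma\theta/2}\Big|
\le\theta^\top\Sigma\theta\,\Big(4\max_{j,q}|u_j(q)|+\frac1N\Big). \tag{6}
$$

Fix $s\in\mathbb R^K$.

For **(b)**, take $\theta_k=s_k/\sqrt{\Sigma_{kk}}$. Then $\theta^\top\Sigma\theta\to s^\top Vs$, and $\max_{j,q}|u_j(q)|\le\delta\sum_k|s_k|\to0$.

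For **(c)**, the hypotheses imply that

$$
N\Sigma=\sum_q\frac N{n_q}A_qS_{qq}A_q^\top-\sum_{q,r}A_qS_{qr}A_r^\top
$$

has a limit $V$. Take $\theta=\sqrt N\,s$. Again $\theta^\top\Sigma\theta\to s^\top Vs$, and

$$
\max_{j,q}|u_j(q)|\le\max_{j,q}\ \|A_q^\top s\|\,\frac N{n_q}\,\frac{\|Y_j(q)-\bar Y(q)\|}{\sqrt N}\longrightarrow0 .
$$

In both cases, (6) shows that the characteristic function of the normalized vector at $s$ tends to $e^{-s^\top Vs/2}$. Lévy's continuity theorem completes the proof. ∎

## 5. Two by-products

Nothing in this section is needed for the theorem. When $Q=N$ and every $n_q=1$, the variable $W$ is Hoeffding's general permutation statistic. Changing only the estimate of the Taylor remainder gives the Lindeberg form of the combinatorial central limit theorem, due to Motoo [13], and a third-moment error bound.

**Proposition.** In the setting of the lemma, let $\sigma=1$, and let $Z$ be standard normal.

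**(i)** If $N^{-1}\sum_{j,q}n_qa_j(q)^2\,\mathbf 1\{|a_j(q)|>\eta\}\to0$ for every $\eta>0$, then $W$ converges in distribution to $Z$.

**(ii)** Let $\gamma=N^{-1}\sum_{j,q}n_q|a_j(q)|^3$. If $N\ge3$, then $|Eh(W)-Eh(Z)|\le12\gamma$ for every $1$-Lipschitz function $h:\mathbb R\to\mathbb R$.

**Proof.** (i) Let $\psi(x)=\min(|x|^3,x^2)$ and $\lambda=N^{-1}\sum_{j,q}n_q\psi(a_j(q))$. Splitting the sum at $|a_j(q)|=\eta$ gives $\limsup\lambda\le\eta$ for every $\eta>0$. So $\lambda\to0$.

Fix $b\ge1$. For $f(x)=e^{itx}$ with $|t|\le b$, the Taylor remainder at increment $x$ is at most $2b^2\min(x^2,|x|)$. Write $B=\max(|X_{jl}|,|X_{jj}|,|X_{ll}|)$, so that $|D_{jl}|\le3B$. The two remainders inside the expectations in (4) total at most

$$
20b^2\psi(B)\le20b^2\{\psi(X_{jl})+\psi(X_{jj})+\psi(X_{ll})\}.
$$

Thus the right side of (5) may be replaced by $60b^2\lambda$. It follows that $\varphi'(t)+t\varphi(t)\to0$ uniformly on $[-b,b]$. Integrating the derivative of $e^{t^2/2}\varphi(t)$ gives $\varphi(t)\to e^{-t^2/2}$, and Lévy's theorem applies.

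(ii) When $f'$ is $M$-Lipschitz, the two remainders total at most

$$
\tfrac12M\Big\{|X_{jj}|X_{ll}^2+|X_{jl}|\big(|X_{jl}|+|X_{jj}|+|X_{ll}|\big)^2\Big\}.
$$

The braces expand into ten products of three factors. By $|xyz|\le(|x|^3+|y|^3+|z|^3)/3$, each product, summed over $j,l$, has expectation at most $N\gamma$. Thus the right side of (5) may be replaced by $5M\gamma$.

We use one standard fact [4, Lemma 2.4]. For $1$-Lipschitz $h$, the equation $f'(x)-xf(x)=h(x)-Eh(Z)$ has a solution for which $|f'|\le\sqrt{2/\pi}$ and $f'$ is $2$-Lipschitz. For this $f$ we obtain

$$
|Eh(W)-Eh(Z)|\le10\gamma+\frac{2\sqrt{2/\pi}}N .
$$

Jensen's inequality with the weights $n_q/N^2$ gives $\gamma/N\ge\{(N-1)/N^2\}^{3/2}$. Hence $N\gamma\ge(N-1)^{3/2}/N>0.9$ for $N\ge3$, and the last term above is at most $2\gamma$. ∎

For general arrays, Goldstein's zero-bias construction [7, Theorem 6.1] gives the bound in (ii) with

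$$
\frac N{N-1}\Big(16+\frac{56}{N-1}+\frac8{(N-1)^2}\Big)
$$

in place of $12$. The shorter argument therefore also gives a smaller constant. We do not reprove the Kolmogorov-distance bounds of [2, 3, 14], which are not part of the Li–Ding theorem.
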